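\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\IK}{I\!K}
\newcommand{\rd}[1]{\rho^{}_{#1}}

\begin{document}

\title{{\bf A short proof of equatorial power type 2\\ for intersection bodies of revolution}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Busemann, the intersection body operator preserves the class of symmetric convex bodies. Alfonseca and Kim showed that on bodies of revolution in dimension $n\ge4$ it does more: the modulus of convexity of the intersection body at the equator equals $c_K\eps^2+O(\eps^3)$, with $c_K$ between two positive absolute constants. We give a short proof of their theorem which treats all these dimensions at once. One differentiation of the section function produces a norm on the plane, and the theorem follows by integrating the triangle inequality for this norm. The argument yields the optimal bounds $4/27\le c_K\le4$. As an application, we recover their theorem on double intersection bodies, with the bound $1+O(n^{-1/2})$ for the Banach-Mazur distance to the ball.
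\end{abstract}

\section{Introduction and Notation}

A {\em symmetric convex body} is a compact convex set $K=-K$ in $\R^n$ with non-empty interior. It is the unit ball of a norm $\|\cdot\|_K$, and its {\em radial function} is $\rd{K}(z)=1/\|z\|_K$, $z\ne0$. We write $|\cdot|$ both for the Euclidean norm and for volume in the appropriate dimension, $\kappa_m$ for the volume of the Euclidean unit ball $B_2^m$, and $t_+$ for $\max(t,0)$. All constants implied by the symbol $O$ are absolute.

The {\em intersection body} $\IK$ of $K$, a notion due to Lutwak \cite{Lu}, is determined by
$$\rd{\IK}(u)=|K\cap u^\perp|,\qquad |u|=1.$$
For $T\in GL(n)$ it obeys the rule (see \cite[Theorem 8.1.6]{Ga})
\begin{equation}\label{eq:linear}
I(TK)=|\det T|\,(T^*)^{-1}\IK.
\end{equation}
The {\em Banach-Mazur distance} $d_{B\!M}(K,B_2^n)$ is the least $d$ such that $E\subset K\subset dE$ for some centered ellipsoid $E$.

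Busemann \cite{Bu} proved that $\IK$ is convex, and there is evidence that it tends to be rounder than $K$. Hensley \cite{He} bounded $d_{B\!M}(\IK,B_2^n)$ independently of $K$ and $n$. For $n\ge3$, the iterates of $I$ draw all bodies near the ball towards it \cite{FNRZ}, and the only solutions of $\IK=cK$ are balls \cite{MSY}. Alfonseca and Kim \cite[Theorem 1]{AK} found a local gain of convexity: for $n\ge4$, the intersection bodies of symmetric convex bodies of revolution bend quadratically at the equator, uniformly in the body and in the dimension.

The proof in \cite{AK}, which is the only earlier one known to us, starts from the spherical Radon transform. It attaches to $K$ a scale depending on $n$, and prepares pointwise and tail estimates in four lemmas. It then truncates and expands the integral when $n\ge14$, and uses a second set of estimates when $4\le n<14$. In this paper we replace these steps by the identity
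\begin{equation}\label{eq:intro}
\rd{\IK}(xe_1+e_2)=\int_x^\infty\frac{t\,dt}{N(1,t)^3},\qquad x\ge0,
\end{equation}
where $e_1$ spans the axis of revolution and $N$ is a norm on $\R^2$. The dimension enters only through $N$, and we estimate $N$ only by the triangle inequality. Uniformity in $n$ is therefore automatic.

For $n=4$, the identity \eqref{eq:intro} is a form of the classical formula \cite[Theorem C.2.9]{Ga}. The fact that a differentiation shifts the dimension in that formula by two is also familiar; see \cite[Corollary C.2.11]{Ga} and \cite[Section 3]{A}. Our observation is that, for every $n\ge4$, the derivative is expressed by one of the norms that Ball \cite{Ba} associated with log-concave functions. We include the short proof of Ball's result.

In Section 2 we recall from \cite{AK} the quantities that measure convexity at the equator. In Section 3 we prove \eqref{eq:intro} and deduce the theorem of Alfonseca and Kim. In Section 4 we derive their result on $I^2K=I(\IK)$, with a rate of convergence. Their results on non-convex star bodies are not considered here.

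\section{Convexity at the equator of a body of revolution}

A symmetric convex body of revolution about the $e_1$-axis has the form
$$K=\{(s,y)\in\R\times\R^{n-1}:\ |s|\le h,\ |y|\le r_K(s)\},\qquad h=\rd{K}(e_1).$$
Its {\em profile} $r_K$ is even, concave and continuous on $[-h,h]$, and we extend it by zero outside this interval. We identify $(x,y)\in\R^2$ with $xe_1+ye_2$. The following notions come from \cite[Section 2]{AK}.

\begin{definition}
For $K$ as above, put $\psi_K(x)=\rd{K}(x,1)$. The {\em modulus of convexity of $K$ at the equator} is\footnote{Definition 2 of \cite{AK} also presents $\de^e_K(\eps)$ as the infimum of $1-\|p\|_K$ over the midpoints $p$ of the segments in $K$ that are parallel to the axis and have length at least $2\eps h$. For completeness we check that the two forms agree. Let $h=r_K(0)=1$. The segment joining $(\pm\eps,r_K(\eps))$ gives one inequality. For the other, we may assume that $p=(s,y)$ with $s,y\ge0$ and $(s+\eps,y)\in K$. Let $(\alpha,\beta),(\alpha',\beta')\in[0,1]^2$ be norming functionals of $(\eps,\|p\|_K)$ and $p$, respectively. Then $\alpha\eps+\beta\|p\|_K$ is at most $\alpha'(s+\eps)+\beta'y\le1$ if $\alpha\le\alpha'$, and at most $\alpha(s+\eps)+\beta y\le1$ otherwise. Hence $\|p\|_K\le r_K(\eps)$.}
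$$\de^e_K(\eps)=1-\frac{r_K(\eps h)}{r_K(0)},\qquad 0\le\eps\le1.$$
\end{definition}

\begin{definition}
A family of such bodies has {\em uniform equatorial power type 2} if the ratio $\de^e_K(\eps)/\eps^2$ stays between two positive constants as $K$ ranges over the family and $\eps$ over $(0,1]$.
\end{definition}

Rescaling the axis or the hyperplane $e_1^\perp$ does not affect $\de^e_K$. Suppose that $\rd{K}(e_1)=\rd{K}(e_2)=1$, let $0<\eps<1$, and write $\de=\de^e_K(\eps)$. The profile is even and concave, and $(\eps,1-\de)$ is a boundary point of $K$, so
\begin{equation}\label{eq:delta.psi}
0\le\de\le\eps\qquad\text{and}\qquad \de=1-\psi_K\Big(\frac{\eps}{1-\de}\Big).
\end{equation}

\section{Uniform power type 2 from the triangle inequality}

We begin with the planar case of Ball's theorem \cite{Ba}. The proof is the standard one, and its parametrization by mass goes back to Busemann \cite{Bu}.

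\begin{lemma}[Ball]\label{lem:ball}
Let $U$ be the interior of a symmetric convex body in $\R^2$, and let $f$ be an even function which is positive and log-concave on $U$ and zero elsewhere. Then, for $q\ge1$,
$$N(z)=\Big(\int_0^\infty s^{q-1}f(sz)\,ds\Big)^{-1/q},\qquad N(0)=0,$$
is a norm on $\R^2$.
\end{lemma}

\begin{proof}
Only the triangle inequality needs an argument, and we may take $z_1$, $z_2$ and $z=z_1+z_2$ non-zero. For $0<\tau<1$ define $s_i=s_i(\tau)$ by
$$\int_0^{s_i}u^{q-1}f(uz_i)\,du=\tau N(z_i)^{-q}.$$
Since $f$ is positive and continuous on $U$, the function $s_i$ is increasing and of class $C^1$, with $s_i^{q-1}f(s_iz_i)s_i'=N(z_i)^{-q}$. Put $s=(1/s_1+1/s_2)^{-1}$ and $\la_i=s/s_i$. Then
$$\la_1+\la_2=1,\qquad sz=\la_1s_1z_1+\la_2s_2z_2,\qquad s'=\la_1(\la_1s_1')+\la_2(\la_2s_2').$$
Log-concavity and two applications of the weighted arithmetic-geometric mean inequality give
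$$s^{q-1}f(sz)s'\ \ge\ \prod_{i=1}^2\big[(\la_is_i)^{q-1}f(s_iz_i)\,\la_is_i'\big]^{\la_i}
=\prod_{i=1}^2\Big[\frac{N(z_i)}{\la_i}\Big]^{-q\la_i}\ \ge\ \big(N(z_1)+N(z_2)\big)^{-q}.$$
The integral of the left side over $0<\tau<1$ is at most $N(z)^{-q}$. Hence $N(z)\le N(z_1)+N(z_2)$.
\end{proof}

Let $K\subset\R^n$, $n\ge4$, be a symmetric convex body of revolution, and let $U$ be the interior of the planar body $K\cap\R^2$. The part of $K$ that projects orthogonally onto a point $(s,y)\in U$ is an $(n-2)$-dimensional ball. Its radius $\sqrt{r_K(s)^2-y^2}$ is a concave function on $U$, because $K$ is convex. Thus Lemma \ref{lem:ball} applies, for every $k\ge0$, to the function
$$f_k(s,y)=\big(r_K(s)^2-y^2\big)^{k/2}\ \text{ on }U,\qquad f_k=0\ \text{ outside }U.$$
For a unit vector $(x,y)$, the hyperplane $(x,y)^\perp$ meets $\R^2$ in the line spanned by $(y,-x)$. Integrating the volumes of the balls along this line, we get
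\begin{equation}\label{eq:section}
\rd{\IK}(x,y)=2\kappa_{n-2}\int_0^\infty f_{n-2}(sy,sx)\,ds.
\end{equation}
By homogeneity this holds for all $(x,y)\ne0$. In particular, the case $q=1$ of Lemma \ref{lem:ball} shows that $\IK\cap\R^2$, and with it the body of revolution $\IK$, is convex. The case $q=3$ gives the identity announced in the introduction.

\begin{lemma}\label{lem:identity}
Let $K\subset\R^n$, $n\ge4$, be a symmetric convex body of revolution. There is a norm $N$ on $\R^2$, even in each coordinate, such that
$$\psi_{\IK}(x)=\int_x^\infty\frac{t\,dt}{N(1,t)^3}\quad\text{for all }x\ge0,\qquad\text{and}\qquad \rd{\IK}(e_1)=N(0,1)^{-3}.$$
\end{lemma}

\begin{proof}
Since $n-4\ge0$, Lemma \ref{lem:ball} shows that the formula
\begin{equation}\label{eq:N}
N(z)^{-3}=2(n-2)\kappa_{n-2}\int_0^\infty s^2f_{n-4}(sz)\,ds
\end{equation}
defines a norm, which is even in each coordinate. For $s>0$, the fundamental theorem of calculus, applied to $t\mapsto(r_K(s)^2-s^2t^2)_+^{(n-2)/2}$, gives
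$$f_{n-2}(s,sx)=(n-2)\int_x^\infty ts^2f_{n-4}(s,st)\,dt.$$
Integrating in $s$ and using \eqref{eq:section}, we obtain the first identity. For the second, substitute $t=xu$ and use dominated convergence, noting that $N(1/x,u)\ge uN(0,1)$:
\[
\rd{\IK}(e_1)=\lim_{x\to\infty}x\,\psi_{\IK}(x)=\lim_{x\to\infty}\int_1^\infty\frac{u\,du}{N(1/x,u)^3}=N(0,1)^{-3}.\qedhere
\]
\end{proof}

We can now prove \cite[Theorem 1]{AK}, with explicit constants.

\begin{theorem}\label{thm:main}
For every symmetric convex body of revolution $K\subset\R^n$, $n\ge4$, there is a number $c_K\in[4/27,4]$ such that, for all $\eps\in(0,1]$,
$$\big|\de^e_{\IK}(\eps)-c_K\eps^2\big|\le16\eps^3\qquad\text{and}\qquad \frac{\eps^2}{20}\le\de^e_{\IK}(\eps)\le6\eps^2.$$
In particular, the family of all these bodies $\IK$, over all $n\ge4$, has uniform equatorial power type 2.
\end{theorem}

\begin{proof}
Rescale $K$ along $e_1^\perp$ so that $|K\cap e_1^\perp|=1$, and then along $e_1$ so that $|K\cap e_2^\perp|=1$. By \eqref{eq:linear}, this leaves $\de^e_{\IK}$ unchanged. Now $\psi_{\IK}(0)=1$, and the norm of Lemma \ref{lem:identity} has $N(0,1)=1$. Put $a=N(1,0)$. The triangle inequality and the symmetries of $N$ give
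$$\max(a,t)\le N(1,t)\le a+t,\qquad t\ge0.$$
Insert these bounds in Lemma \ref{lem:identity}. Integration over $(0,\infty)$ and over $(0,x)$ yields, respectively,
\begin{equation}\label{eq:bounds}
\frac1{2a}\le1\le\frac3{2a}\qquad\text{and}\qquad \frac{x^2}{2a(a+x)^2}\le1-\psi_{\IK}(x)\le\frac{x^2}{2a^3}.
\end{equation}
Thus $1/2\le a\le3/2$, and $c_K:=1/(2a^3)$ lies in $[4/27,4]$.

It remains to express \eqref{eq:bounds} in terms of $\de=\de^e_{\IK}(\eps)$. By continuity we may assume that $\eps<1$. Apply \eqref{eq:delta.psi} to $\IK$, and take $x=\eps/(1-\de)\ge\eps$. The lower bound in \eqref{eq:bounds} increases with $x$, so
$$\de\ge\frac{\eps^2}{2a(a+\eps)^2}.$$
This is at least $\eps^2/20$, and also at least $c_K\eps^2(1-2\eps/a)\ge c_K\eps^2-16\eps^3$. The upper bound reads $\de(1-\de)^2\le c_K\eps^2$, whence
$$\de\le c_K\eps^2+2\de^2.$$
Since $\de\le\eps$, this gives first $\de\le6\eps^2$, and then $\de\le c_K\eps^2+12\eps^3$.
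\end{proof}

\begin{remark}
The constants $4/27$, $4$ and $16$ in Theorem \ref{thm:main} cannot be improved.
\end{remark}

\begin{proof}
For $n=4$, formula \eqref{eq:N} shows that $N$ is a multiple of the restriction of $\|\cdot\|_K$ to $\R^2$. Normalize $K$ as above. If $K$ is a cylinder, then $N(1,t)=\max(a,t)$, so $a=3/2$ and $c_K=4/27$. If $K$ is a double cone, then $N(1,t)=a+t$, so $a=1/2$ and $c_K=4$. In the latter case $\de=4x^2/(1+2x)^2$ with $x=\eps+O(\eps^3)$, and therefore $\de=4\eps^2-16\eps^3+O(\eps^4)$ as $\eps\to0$.
\end{proof}

\begin{remark}
The assumption $n\ge4$ is what makes $f_{n-4}$ log-concave. In $\R^3$ the theorem fails for the double cone \cite[Remark 1]{AK}.
\end{remark}

\section{Application to double intersection bodies}

We finish with a quantitative form of \cite[Theorem 2]{AK}. As in that paper, we stretch $\IK$ until it agrees with the unit ball to second order at the equator. Formula \eqref{eq:section} then handles all directions together.

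\begin{theorem}\label{thm:double}
There are absolute constants $C$ and $n_0$ such that every symmetric convex body of revolution $K\subset\R^n$, $n\ge n_0$, satisfies
$$d_{B\!M}(I^2K,B_2^n)\le1+\frac{C}{\sqrt n}.$$
\end{theorem}

\begin{proof}
Normalize $K$ as in the proof of Theorem \ref{thm:main}, and let $L$ be obtained by stretching $\IK$ along the axis by the factor $\la=\sqrt{2c_K}\in[1/2,3]$. Then $r_L(s)=1-\de^e_{\IK}(s/\la)$ for $0\le s\le\la$, and $r_L(s)=0$ for $s>\la$. With $\gamma=1/180$, Theorem \ref{thm:main} gives
$$r_L(s)^2=1-s^2+O(s^3)\qquad\text{and}\qquad r_L(s)^2\le(1-\gamma s^2)_+\qquad\text{for all }s\ge0.$$
Fix $\te\in[0,\pi/2]$ and put $w(s)=\big(r_L(s\sin\te)^2-s^2\cos^2\te\big)_+$. Then, for all $s\ge0$,
$$w(s)=(1-s^2)_++O(s^3)=e^{-s^2}+O(s^3)\qquad\text{and}\qquad w(s)\le(1-\gamma s^2)_+\le e^{-\gamma s^2}.$$
Let $m=(n-2)/2\ge2$. By the mean value theorem,
$$w(s)^m=e^{-ms^2}+O\big(ms^3e^{-\gamma(m-1)s^2}\big),$$
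and the integral of the error term over $(0,\infty)$ is $O(1/m)$. Applying \eqref{eq:section} to $L$, we find
$$\rd{I\!L}(\cos\te,\sin\te)=2\kappa_{n-2}\int_0^\infty w(s)^m\,ds=\kappa_{n-2}\sqrt{\pi/m}\,\big(1+O(n^{-1/2})\big),$$
uniformly in $\te$. For large $n$, the body $I\!L$ therefore lies between two centered balls whose radii have ratio $1+O(n^{-1/2})$. By \eqref{eq:linear}, it is a linear image of $I^2K$.
\end{proof}

\end{document}
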